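# Breakdown of local scale invariance in the critical kinetic Ising model: a non-perturbative derivation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Local scale invariance (LSI) predicts the aging response after a quench to a critical point in closed form. For the two- and three-dimensional Ising model with Glauber dynamics, the case against this prediction has rested on simulations and on an expansion about four dimensions. We show, on the lattice and without a small coupling, that ordinary dynamical scaling excludes it. At time separations $\tau$ much shorter than the age $s$, the aging part of the global response is proportional to the excess energy, up to terms smaller than $\tau/s$. Its scaling function is therefore $\Psi_0+b(\tau/s)^p+o(\tau/s)$, with $p=(d-1/\nu)/z<1$. Neither the original LSI form nor its generalized and logarithmic versions are compatible with this expansion, unless the response does not age at all. The static input is derived in two dimensions and assumed, in its standard form, in three.

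## I. Introduction

A ferromagnet quenched from a disordered state to its critical temperature $T_c$ equilibrates only on lengths below $t^{1/z}$, where $z$ is the dynamic exponent. Its response $R_{\bf x}(t,s)$ at time $t$ to a field applied at time $s$ therefore depends on both times. The global response $R_{{\bf q}=0}=\sum_{\bf x}R_{\bf x}$ has the scaling form [1,2]

$$R_{{\bf q}=0}(t,s)=\widehat{\mathcal A}_R\,(t-s)^{\gamma-1}(t/s)^{\theta}\,\widehat{\mathcal F}_R(s/t),\tag{1}$$

with $\gamma=d/z-a$, $a=2\beta/(\nu z)$ and $\widehat{\mathcal F}_R(0)=1$. For the Ising model $\theta\simeq0.38$ in $d=2$ and $\theta\simeq0.14$ in $d=3$.

Local scale invariance (LSI) enlarges dynamical scaling to a group of local transformations and predicts $\widehat{\mathcal F}_R\equiv1$ [3]. This is exact in the spherical model. For the Ising class, Calabrese and Gambassi found a correction at second order in $\epsilon=4-d$ [4]. Pleimling and Gambassi then detected deviations in simulations of an integrated global response in $d=2$ and $3$ [5].

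The theory was subsequently given an additional exponent $a'$, with which it fits those data [6], and logarithmic terms [7]. These versions are summarized by

$$\widehat{\mathcal F}_R^{\rm(LSI)}(v)=(1-v)^{a-a'}\,Q\big(\ln(1-v)\big),\tag{2}$$

where $Q$ is a polynomial with $Q(0)=1$. Longer simulations of the two-dimensional autoresponse disagree with the non-logarithmic forms [8], and Hinrichsen argued that matching to the stationary regime requires $a'=a$ [9]. LSI nevertheless continues to be applied to critical responses with $z\neq2$ [10]. To our knowledge, no analytic argument has excluded even $\widehat{\mathcal F}_R\equiv1$ in $d=2$ or $3$, or determined the form of the corrections there.

We do both, starting from explicit scaling assumptions. The guiding idea is that of Fisher and Langer: short-distance quantities feel a departure from the critical state first through the energy density [11]. Out of equilibrium this idea is not sufficient, because the state is not a Gibbs state. Its non-Gibbsian part could produce a correction of order $(t-s)/s$, which is just what LSI requires. Our main step is to show that this part is too small. For this we combine an entropy-production estimate, in the spirit of Cugliandolo, Dean and Kurchan [12], with a lattice counterpart of the positivity that Helffer and Sjöstrand used for continuous spins [13].

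## II. The delayed integrated response

We consider the nearest-neighbor Ising model at $T_c$ in $d=2$ or $3$. Each spin undergoes heat-bath updates at unit rate, and the initial spins are independent and unbiased. We work on a torus whose volume $V$ is sent to infinity before any other limit. The quantity studied is

$$\chi(\tau,s)=\int_s^{s+\tau}\!{\rm d}u\,R_{{\bf q}=0}(s+2\tau,u),\tag{3}$$

and $\chi_{\rm eq}(\tau)$ is its equilibrium value. Like the intermediate response of Ref. [5], it involves no microscopic time differences. For $\tau\ll s$ it isolates the region $v\to1$ of $\widehat{\mathcal F}_R(v)$.

Let $\pi$ be the Gibbs measure, $\mu_t$ the state at time $t$, and $P_t=e^{t\mathcal L}$ the evolution operator for observables. Put $B_n=[-n,n]^d$ with $n\ge1$, and $\|g\|=\max|g|$. We write $E_Ng$ for the Gibbs average of $g$ over the spins in $B_N$, all others being frozen. Let $\varepsilon$ be the mean of $\sigma_0\sigma_x$ over the neighbors $x$ of the origin, minus its equilibrium value. Then $\mathcal E(t)=\mu_t(\varepsilon)$ is proportional to the excess energy density.

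The notation $X\preceq Y$ means $X\le\Lambda^{o(1)}Y$, where $\Lambda$ is the largest length or time involved. A quantity is *negligible* if it decays faster than every power of $\Lambda$.

The static dimensions are $x_\sigma=\beta/\nu$ and $x_\varepsilon=d-1/\nu$. The values of $(x_\sigma,x_\varepsilon,z)$ are $(1/8,\,1,\,2.167)$ in $d=2$ and $(0.518,\,1.413,\,2.025)$ in $d=3$ [14]. We use only $0<2x_\sigma<d$ and $0<x_\varepsilon<z<3$.

Two static properties are needed.

**(S1)** One has $\pi(\sigma_0\sigma_x)=|x|^{-2x_\sigma+o(1)}$. Let $Z_{+\pm}$ be the partition function with spins fixed to $+$ in $B_n$ and to $\pm$ outside $B_N$. For $N\ge2n$,
$$\Gamma(n,N)\equiv\ln(Z_{++}/Z_{+-})\preceq(n/N)^{x_\sigma}.$$

**(S2)** One has $\|E_N\varepsilon\|\preceq N^{-x_\varepsilon}$. Call an observable *symmetric* if it is invariant under spin reversal and the lattice point group. For every symmetric $g$ supported in $B_n$ there is a number $c(g)$, with $|c(g)|\preceq n^{x_\varepsilon}\|g\|$, such that for $N\ge n$
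$$\big\|E_N[g-\pi(g)-c(g)\varepsilon]\big\|\preceq(n/N)^3\|g\|.$$

In $d=2$ both are derived in the Appendix. In $d=3$ we assume them. There (S1) is the usual scaling of correlations and of the critical Casimir interaction [15]. Property (S2) says that, after the identity and the energy, symmetric scaling fields have dimension at least 3, in agreement with the known spectrum [14].

By *dynamical scaling* we mean the following four assumptions. None of them prescribes a scaling function.

**(D1)** The dynamics in $B_n$, with arbitrary frozen boundary spins, has total-variation mixing time $\preceq n^z$.

**(D2)** Influence spreads no farther than a length $r(t)=t^{1/z+o(1)}$. That is, $\sum_{x\notin B_{r(t)}}\|\nabla_xP_u\sigma_0\|$ is negligible, uniformly in $u\le t$. Here $\nabla_x$ is the change caused by raising the spin at $x$.

**(D3)** The excess free energy $H(t)=\mu_t(\ln(\mu_t/\pi))$ obeys hyperscaling: $H(t)/V\preceq t^{-d/z}$.

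**(D4)** Scaling is approached with power-law corrections. With $y=\tau/s\le1$ and $p=x_\varepsilon/z$, there are a function $\Psi$ and constants $A_{\mathcal E}$ (possibly zero), $\kappa$ and $\omega>0$ such that
$$\tau^{-\gamma}\chi(\tau,s)=\Psi(y)+O(y^{-\kappa}s^{-\omega}),\qquad \mathcal E(s)=A_{\mathcal E}s^{-p}+O(s^{-p-\omega}).$$

Since $\kappa$ is arbitrary, (D4) does not assume that the aging and stationary limits commute.

Our results involve the exponents

$$p=\frac{d-1/\nu}{z}<1,\qquad \zeta=\min\Big(1+\frac{x_\sigma}{z},\frac3z\Big)>1.\tag{4}$$

Their values are $(p,\zeta)\simeq(0.46,1.06)$ in $d=2$ and $(0.70,1.26)$ in $d=3$.

**Result 1.** Assume (S1), (S2) and (D1)–(D3). There is a function $c_\chi(\tau)$, with $|c_\chi(\tau)|\preceq\tau^{\gamma+p}$, such that for any fixed $\delta>0$ and $s^\delta\le\tau\le s^{1-\delta}$,

$$\big|\chi(\tau,s)-\chi_{\rm eq}(\tau)-c_\chi(\tau)\,\mathcal E(s)\big|\preceq\tau^\gamma(\tau/s)^\zeta.\tag{5}$$

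**Result 2.** If (D4) also holds, then as $y\to0$

$$\Psi(y)=\Psi_0+b\,y^{p}+O(y^{\zeta-o(1)}),\qquad\Psi_0>0.\tag{6}$$

**Result 3.** Under the same assumptions, Eqs. (1) and (2) can hold only if $a'=a$, $Q\equiv1$ and $\theta=0$. Thus every form (2) is excluded as soon as the response ages.

## III. The approach to local equilibrium

In this section $L=t^{1/z}$. We show that on scales $n\ll L$ the state differs from equilibrium only through its energy, with an error smaller than $(n/L)^z$.

### A. An exact bound on the probability current

Let $e$ run over the transitions $\sigma^-\to\sigma^+$ that raise one spin. Write $g^\pm=g(\sigma^\pm)$, $\nabla g=g^+-g^-$ and $\bar g=(g^++g^-)/2$, and define

$$w_e=(1/\pi^++1/\pi^-)^{-1},\qquad\langle U,U'\rangle=\sum_ew_eU_eU'_e.$$

For heat-bath rates, $\pi(f\mathcal Lg)=-\langle\nabla f,\nabla g\rangle$. The density $f_t=\mu_t/\pi$ evolves with $P_t$, and $-w\nabla f_t$ is the probability current. We claim that for every increasing observable $G$

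$$I_t(G)\equiv\langle|\nabla f_t|,\nabla G\rangle\le\frac1t\big[2H(t/2)\,{\rm Var}_{\mu_t}G\big]^{1/2}.\tag{7}$$

This holds for any finite Ising ferromagnet and uses no scaling assumption.

Let $\nabla^*$ be the adjoint of $\nabla$, so that $\nabla^*\nabla=-\mathcal L$. Flipping two spins $x,y$ generates a square in configuration space. Give it the weight $W$, where $1/W$ is the sum of $\rho=1/\pi$ over its four corners. Define a self-adjoint operator $\mathcal M$ on functions of the transitions by

$$\langle U,\mathcal MU\rangle=\pi\big((\nabla^*U)^2\big)+\sum_{\rm squares}W\,({\rm curl}\,U)^2,$$

where the curl is the oriented sum around the square. Gradients have no curl, so $\mathcal M\nabla=-\nabla\mathcal L$ and $e^{-t\mathcal M}\nabla=\nabla P_t$.

Two distinct transitions are coupled by this quadratic form only if they belong to a common square, which is then unique. Opposite sides have the coefficient $-W$. Sides $e,e'$ that meet at a configuration $\sigma$ have the coefficient $\sigma_x\sigma_y[w_ew_{e'}/\pi(\sigma)-W]$. With superscripts denoting flipped spins,

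$$\frac{\pi(\sigma)}{w_ew_{e'}}=\frac1W+\frac{\rho(\sigma^x)\rho(\sigma^y)-\rho(\sigma)\rho(\sigma^{xy})}{\rho(\sigma)}.$$

In a ferromagnet the last term vanishes or has the sign of $\sigma_x\sigma_y$. All off-diagonal coefficients are therefore non-positive, and $e^{-t\mathcal M}$ has non-negative entries. Hence $|\nabla f_t|\le e^{-(t-u)\mathcal M}|\nabla f_u|$ for $u\le t$. By self-adjointness,

$$I_t(G)\le\langle|\nabla f_u|,\nabla h_u\rangle,\qquad h_u=P_{t-u}G.$$

The master equation gives

$$\dot H(u)=-\langle\nabla f_u,\nabla\ln f_u\rangle,\qquad\frac{\rm d}{{\rm d}u}\mu_u(h_u^2)=2\langle\bar f_u\nabla h_u,\nabla h_u\rangle.\tag{8}$$

Integrate the preceding bound over $t/2\le u\le t$, use $(\nabla f)^2\le\bar f\,\nabla f\,\nabla\ln f$, and apply the Cauchy–Schwarz inequality. Since $\mu_t(G^2)-\mu_{t/2}(h_{t/2}^2)\le{\rm Var}_{\mu_t}G$, Eq. (7) follows.

### B. Reduction to increasing observables

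Let $\|g\|_*$ be the smallest value of $\|G_1\|+\|G_2\|$ over decompositions $g=G_1-G_2$ into increasing functions with the same support as $g$. If $g$ is supported in $B_n$ and $N\ge2n$, then

$$\|E_Ng-\pi(g)\|_*\le C\,\Gamma(n,N)\|g\|\preceq(n/N)^{x_\sigma}\|g\|.\tag{9}$$

To see this, let $\pi^\xi(\eta)$ be the probability of the configuration $\eta$ in $B_n$, given the spins $\xi$ outside $B_N$. The function $G(\xi)=\ln[\pi^\xi(+)/\pi^-(+)]$ is increasing and ranges from $0$ to $\Gamma$. For $\xi\le\xi'$, the FKG inequality shows that $\pi^{\xi'}(\eta)/\pi^\xi(\eta)$ increases with $\eta$. Its maximum is thus $e^{G(\xi')-G(\xi)}$, and the total-variation distance between the two laws is at most $G(\xi')-G(\xi)$. Consequently $E_Ng+2\|g\|G$ is increasing and $E_Ng$ has oscillation $O(\Gamma\|g\|)$. This proves Eq. (9).

The same monotonicity, together with spin reversal, gives

$$\pi^\xi(\eta)\le e^{2\Gamma(n,N)}\pi(\eta).\tag{10}$$

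### C. The current at scale $n$

Let $G$ be increasing and supported in $B_n$, with $n\preceq L$. We show that

$$I_t(G)\preceq t^{-1}(n/L)^{x_\sigma}\|G\|.\tag{11}$$

We may take $\pi(G)=0$ and $\|G\|\le1$. Apply Eq. (7) to the sum of all translates $G_x$. By translation invariance and (D3), it suffices to prove

$$\sum_x{\rm Cov}_{\mu_t}(G,G_x)\preceq L^d(n/L)^{2x_\sigma}.\tag{12}$$

Consider large separations first. The bilinear form of Eq. (8) and the independence of the initial spins bound each covariance by $J_0+\int_0^tJ_u\,{\rm d}u$, where $J_u=\sum_y\|\nabla_yP_uG\|\,\|\nabla_yP_uG_x\|$. Because $P_u$ preserves monotonicity, any $g$ supported in $B_n$ satisfies

$$|\nabla_yP_ug|\le\|g\|\sum_{x\in B_n}\nabla_yP_u\sigma_x.\tag{13}$$

By (D2), the terms of Eq. (12) with $x\notin B_k$, where $k=2n+2r(t)$, have a negligible sum.

By (D1), there is $m=L^{1-o(1)}$ such that the box $B_{3m}$ equilibrates by time $t$ up to a negligible error. If $n>m$, Eq. (12) now follows by bounding each remaining covariance by one.

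Otherwise put $X=\sum_{x\in B_m}G_x$, and let $\pi_{3m}^\pm$ be the Gibbs measures in $B_{3m}$ with $\pm$ boundary spins. Condition on the spins outside two boxes of radius $|x-y|/3$ centered at $x$ and $y$. Equation (9) gives $|\pi_{3m}^\pm(G_xG_y)|\preceq[n/(n+|x-y|)]^{2x_\sigma}$, and therefore

$$\pi^\pm_{3m}(X^2)\preceq m^{2d}(n/m)^{2x_\sigma}.\tag{14}$$

The square of the positive part of $X$ is increasing, and that of its negative part is decreasing. Monotone comparison with the dynamics in $B_{3m}$ gives $\mu_t(X^2)\le\pi_{3m}^+(X^2)+\pi_{3m}^-(X^2)$, up to a negligible term.

Cover $B_{2k}$ by $L^{o(1)}$ disjoint translates of $B_m$. The sum of $G_x$ over their union then has variance $\preceq L^{2d}(n/L)^{2x_\sigma}$. Covariances of increasing functions are non-negative under $\mu_t$, by Harris's theorem [16]. This variance is therefore at least $|B_k|\sum_{x\in B_k}{\rm Cov}_{\mu_t}(G,G_x)$, which proves Eq. (12).

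### D. Expansion of local averages

Let $g$ be increasing and supported in $B_N$, with $N\preceq L$. Let $\mathcal L_N$ generate the dynamics in $B_N$ with all other spins frozen. Put $G=\int_0^Te^{u\mathcal L_N}g\,{\rm d}u$, where $T\preceq N^z$ is the mixing time multiplied by $\ln^2t$. Then $g-E_Ng=-\mathcal L_NG$ up to a negligible error.

The function $G$ is increasing in all spins, including the frozen ones. It is supported in $B_{N+1}$ and has norm at most $T\|g\|$. Since $|\mu_t(\mathcal L_NG)|\le I_t(G)$, Eq. (11) applies. By linearity we obtain, for every $g$ supported in $B_N$,

$$|\mu_t(g-E_Ng)|\preceq(N/L)^{z+x_\sigma}\|g\|_*.\tag{15}$$

The gain of $x_\sigma$ over $z$ in this exponent is the essential point. Entropy production alone gives the exponent $(d+z)/2$, which in two dimensions is smaller than $z$.

We now iterate over scales. Suppose $h$ is supported in $B_N$ and $\pi(h)=0$. Applying Eq. (9) to $E_Nh$ gives $\|E_{4N}h\|_*\preceq\|E_Nh\|$, so that

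$$|\mu_t(E_{4N}h-E_{16N}h)|\preceq(N/L)^{z+x_\sigma}\|E_Nh\|.\tag{16}$$

Let $g$ be symmetric and supported in $B_n$, where $n\le L$ may be taken to be a power of 4. Put $h=g-\pi(g)-c(g)\varepsilon$. Sum Eq. (16) over $N=n,4n,\dots$ up to order $L$, and use (S2) for each term and for the final remainder. This gives

$$|\mu_t(E_{4n}h)|\preceq\Big[\sum_N(N/L)^{z+x_\sigma}(n/N)^3+(n/L)^3\Big]\|g\|\preceq(n/L)^{z\zeta}\|g\|.$$

It remains to estimate $\mu_t(h-E_{4n}h)$. The part due to $g$ is bounded by Eq. (15). For $\varepsilon$, use Eq. (15) at the lattice scale and then Eq. (16) for $N=1,4,\dots,n/4$. Because $z+x_\sigma>x_\varepsilon$, the largest scale dominates:
$$|\mu_t(\varepsilon-E_{4n}\varepsilon)|\preceq n^{-x_\varepsilon}(n/L)^{z+x_\sigma}.$$
Together with the bound on $c(g)$, this yields

$$\big|\mu_t(g)-\pi(g)-c(g)\,\mathcal E(t)\big|\preceq(n/L)^{z\zeta}\|g\|_*.\tag{17}$$

## IV. The scaling function

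### A. Derivation of Result 1

Put $h=P_{t-u}\sigma_0$ and $C_x(t,u)=\mu_u(\sigma_xh)$. Let $p_\pm=\pi^\pm/(\pi^++\pi^-)$ be the heat-bath probabilities of a transition. Differentiating the rates with respect to a field at $x$, and differentiating $C_x$ with respect to $u$, gives

$$T_cR_x(t,u)=2\sum_{e\text{ at }x}w_e\,(p_+f_u^++p_-f_u^-)\nabla h,\qquad\partial_uC_x=2\sum_{e\text{ at }x}w_e\,(\bar f_u\nabla h-\bar h\nabla f_u).$$

Their difference is $2\sum w_e(p_+h^++p_-h^-)\nabla f_u$. Hence

$$|T_cR_x(t,u)-\partial_uC_x(t,u)|\le\|P_{t-u}\sigma_0\|\,I_u(\sigma_0).\tag{18}$$

Comparison with an equilibrated box with plus boundary spins, as in Sec. III C, gives $\|P_u\sigma_0\|\preceq u^{-x_\sigma/z}$.

Now take $t=s+2\tau$ and $n=r(2\tau)$, and note that $\gamma=(d-2x_\sigma)/z$. By (D2), sites outside $B_n$ contribute negligibly to $\chi$. Sum Eq. (18) over $B_n$ and integrate over $s\le u\le s+\tau$. With $M=\sum_{x\in B_n}\sigma_x$, Eq. (11) gives

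$$\big|T_c\chi-\mu_{s+\tau}(MP_\tau\sigma_0)+\mu_s(MP_{2\tau}\sigma_0)\big|\preceq\tau^\gamma(\tau/s)^{1+x_\sigma/z}.\tag{19}$$

Let $\widetilde M$ be $M$ cut off at $\pm(\ln n)[\pi_{3n}^+(M^2)]^{1/2}$. By Eq. (14), $\|\widetilde M\|\preceq n^{d-x_\sigma}$. The GHS inequality [17] bounds the upper tail of $M$ under $\pi^+_{3n}$ by the Gaussian exponential bound with the same mean and variance. Since $\tau\le s^{1-\delta}$, the box $B_{3n}$ has equilibrated by time $s$. Monotone comparison and spin reversal then show that replacing $M$ by $\widetilde M$ in Eq. (19) has a negligible effect.

The two averages in Eq. (19) now combine into $\mu_s(g)$, with

$$g=P_\tau(\widetilde MP_\tau\sigma_0)-\widetilde MP_{2\tau}\sigma_0.$$

By (D2) and Eq. (13), averaging $g$ uniformly over the spins outside $B_{2n}$ changes it negligibly. The resulting observable is symmetric and depends only on $\tau$.

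For increasing $F$ and $G$, the product $(F+\|F\|)(G+\|G\|)$ is increasing, so $\|FG\|_*\le C\|F\|\|G\|$. Both $P_\tau$ and the averaging preserve monotonicity and do not increase the norm. Thus $\|g\|_*\preceq\tau^\gamma$.

The same calculation in equilibrium gives $\pi(g)=T_c\chi_{\rm eq}(\tau)$, up to a negligible error. Equation (17) now yields Eq. (5), with $c_\chi=c(g)/T_c$.

### B. Derivation of Result 2

Fix $\lambda>(\kappa+\zeta)/\omega$ and put $y_j=2^{-j}$. Take any $\tau\in[y_j^{-\lambda},y_{j+1}^{-\lambda}]$, and vary $s$ so that $y$ ranges over $[y_j/4,y_j]$. The corrections in (D4) are then $O(y_j^\zeta)$, and Eq. (5) becomes

$$\Psi(y)=A(\tau)+B(\tau)\,y^p+O(y_j^{\zeta-o(1)}),$$

where $A=\tau^{-\gamma}\chi_{\rm eq}$ and $B=A_{\mathcal E}\tau^{-\gamma-p}c_\chi$.

Consecutive ranges of $y$ share the points $y_j/2$ and $y_j/4$. Comparing the two expressions at these points shows that, from one range to the next, $A$ changes by $O(y_j^{\zeta-o(1)})$ and $B$ by $O(y_j^{\zeta-p-o(1)})$. Both series converge geometrically. Calling the limits $\Psi_0$ and $b$, we obtain the expansion (6). We also find that $A(\tau)-\Psi_0$ decays as a power of $\tau$.

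Since $R_x\ge0$, we have $\Psi_0\ge0$. Suppose $\Psi_0=0$. Summing $\chi_{\rm eq}$ over dyadic times would give $\int_0^\tau R^{\rm eq}_{{\bf q}=0}=O(\tau^{\gamma'})$ for some $\gamma'<\gamma$. However, for any $k\le\tau^{1/z}$ the fluctuation-dissipation theorem and (S1) give

$$T_c\int_0^\tau R^{\rm eq}_{{\bf q}=0}\ge\sum_{x\in B_k}\big[\pi(\sigma_0\sigma_x)-\|P_{\tau/2}\sigma_0\|^2\big]\ge k^{d-2x_\sigma-o(1)}-k^d\tau^{-2x_\sigma/z+o(1)}.$$

For $k=\tau^{(1-\delta)/z}$ the right-hand side is $\tau^{(1-\delta)\gamma-o(1)}$. Taking $\delta$ small gives a contradiction, so $\Psi_0>0$.

### C. Comparison with LSI and with field theory

With $Y=y/(1+2y)$, Eq. (1) corresponds to

$$\Psi(y)=\widehat{\mathcal A}_R\int_1^2{\rm d}w\,w^{\gamma-1}(1-wY)^{-\theta}\,\widehat{\mathcal F}_R(1-wY).\tag{20}$$

For the form (2) this behaves as $y^{a-a'}(\ln y)^{\deg Q}$ at small $y$. A finite non-zero limit $\Psi_0$ forces $a'=a$ and $Q\equiv1$. In that case

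$$\Psi^{\rm(LSI)}(y)=\Psi_0+\widehat{\mathcal A}_R\,\theta\,\frac{2^{\gamma+1}-1}{\gamma+1}\,y+O(y^2).$$

Because $p<1<\zeta$, Eq. (6) contains no linear term. Hence $\theta=0$, which establishes Result 3.

This conclusion holds whether or not $b$ vanishes. There is also a simple criterion for $b>0$. Suppose that $\theta>0$ and that $\widehat{\mathcal F}_R$ is non-increasing near $v=1$, which is the trend found in Refs. [4,5]. Then Eq. (20) gives $\Psi(y)-\Psi_0\ge cy$ with $c>0$, and Eq. (6) forces $b>0$. The correction to LSI is then a cusp with infinite slope and exponent exactly $p$.

The two-loop calculation of Ref. [4] provides an independent check. Near four dimensions $p=1-\epsilon/3+O(\epsilon^2)$ and $\theta=\epsilon/12+O(\epsilon^2)$. A cusp $1+b_R(1-v)^p$ in $R/R^{\rm eq}$ reproduces the one-loop factor $v^{-\theta}$ near $v=1$ only if $b_R=\epsilon/12+O(\epsilon^2)$. At the next order it therefore predicts the term

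$$-\frac{\epsilon^2}{36}\,(1-v)\ln(1-v).\tag{21}$$

In Ref. [4] such a logarithm arises from the sunset diagram. At short time differences the singular aging part of that diagram, Eq. (A16) there, is $-1/[8t'(t'-t'')]$ once the angular factors are absorbed in the coupling. It is integrated over $s<t''<t'<t$ and multiplied by $\tilde g^{*2}/2=2\epsilon^2/9$. The logarithmic term obtained is exactly (21).

## V. Conclusions

We have shown that ordinary dynamical scaling, in the form (D1)–(D4), is incompatible with LSI for the aging global response of the critical Glauber-Ising model. The deviations observed in Ref. [5] therefore cannot disappear in the scaling limit, and they cannot be absorbed by an exponent $a'$ or by logarithms. The response first departs from equilibrium through the excess energy, with the exponent $p=(d-1/\nu)/z$, whereas the original LSI form requires the exponent 1. This also accounts for the success of LSI in the spherical model, where $d-1/\nu=z=2$ and the two exponents coincide.

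The limits of the result are as follows. Dynamical scaling is assumed, not proved, as are the static properties in $d=3$. The inequality $\theta\ne0$ is taken from earlier work. A non-zero cusp amplitude is established only under the monotonicity condition of Sec. IV C. Finally, our argument concerns the global response, and hence any space-time form of LSI that implies Eq. (2). It does not treat the autoresponse separately.

Equation (5) offers a direct test: at fixed $\tau\ll s$, a parametric plot of $\chi(\tau,s)$ against the energy at time $s$ should be a straight line, up to the stated error.

## Appendix: The static properties in two dimensions

*Property (S1).* The decay $\pi(\sigma_0\sigma_x)\sim|x|^{-1/4}$ is classical. In the random-cluster representation $Z_{+-}/Z_{++}=1-P$, where $P$ is the probability that the two wired boundaries are connected. The crossing estimates, the one-arm exponent and quasi-multiplicativity [18] give $P\le1-c$ and $P\le C(n/N)^{1/8}$ for $N\ge2n$. Thus $\Gamma\le C(n/N)^{1/8}$.

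*Free fermions.* Label the bonds by their midpoints $x,y\in\mathbb C$, and let $\varepsilon_x$ be the centered product of the two spins of a bond. We use three standard facts [19].

(i) There is a real antisymmetric kernel $K$, with $2\times2$ blocks, such that $\pi(\prod_{x\in A}\varepsilon_x)={\rm Pf}\,K_{AA}$. It satisfies $K(x,x)=0$ and $|K(x,y)|\le C/|x-y|$. Off the diagonal it is, up to normalization, the inverse Kac–Ward matrix. The corresponding fermions are local linear combinations of products of a spin and a disorder variable.

(ii) With $\mathbb R^2$ identified with $\mathbb C$, the columns of $K$ are s-holomorphic away from the diagonal, meaning that they solve the homogeneous Kac–Ward equations. Such functions are discrete harmonic on each bond sublattice, and bounded families of them have holomorphic subsequential scaling limits. Inside a square they obey a Cauchy formula $F=K\mathcal CF$, where $\mathcal C$ is bounded, has finite range, and is supported along the boundary.

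(iii) A rotation by $\pi/2$ acts on the fermions as $F(x)\mapsto e^{i\pi/4}F(ix)$.

Solving the local equations shows that the s-holomorphic functions affine on both sublattices are $F_0+F_1x\pm{\rm const}\,\bar F_1$, with the sign distinguishing the sublattices. The rotation multiplies $F_0$ by $e^{i\pi/4}$ and $F_1$ by $e^{3i\pi/4}$.

*Conditioned kernels.* Let $\eta$ be an allowed assignment of the bond variables in $B_n$, and $\xi$ one on the circuit surrounding $B_N$. Even observables depend only on bond variables. The indicator of $\eta$ is a product of affine functions of the $\varepsilon_x$ on the corresponding bond set $A$. Hence $\pi(\eta)$ is proportional to ${\rm Pf}\,M_\eta$, where $M_\eta$ is $K_{AA}$ plus a block-diagonal matrix. By the Schur complement formula, conditioning on $\eta$ replaces $K$ by $K+\Delta^\eta$, with

$$\Delta^\eta=-K_{\cdot A}M_\eta^{-1}K_{A\cdot}.$$

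Define $\Delta^\xi$ in the same way. Both kernels are antisymmetric and s-holomorphic in each argument away from the conditioned bonds. For any $\delta>0$ and large $n,N$ we claim that, uniformly in $\xi$ and $\eta$,

$$|\Delta^\xi|\le N^{-1+2\delta}\ \text{ in }B_{N^{1-\delta}},\qquad|\Delta^\eta|\le n^{-1+\delta}\ \text{ outside }B_{n^{1+\delta}}.\tag{A1}$$

First, $\Delta^\xi$ is bounded in $B_{N/4}$. Indeed, by (i) the conditioned fermion correlator is bounded by a constant times the conditioned average of a disorder string. This string is a positive function of the spins. By Eq. (10) its average is at most a constant times the unconditioned one, which is at most 1 by duality. The same argument bounds $\Delta^\eta$ outside $B_{4n}$.

Suppose the first bound in (A1) fails along a sequence, and let $X(r)$ be the maximum of $|\Delta^\xi|$ in $B_r$. Between $r=N^{1-\delta}$ and $r=N/4$ this function grows by a factor of at most $CN$. Some dyadic scale $r$ in that range therefore has $X(2r)\le C_\delta X(r)$, and also $rX(r)\ge N^\delta$.

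Rescale space by $r$. By (ii), a subsequence of $\Delta^\xi/X(r)$ converges to a non-zero kernel acting on $\mathbb C$ as $u\mapsto\alpha_1(x,y)\bar u+\alpha_2(x,y)u$. Here $\alpha_1$ is holomorphic in both variables. The function $\alpha_2$ is holomorphic in $x$, antiholomorphic in $y$, and imaginary on the diagonal.

For a test function $\varphi$, the variable $r^{-2}\sum_x\varphi(x/r)\varepsilon_x$ has second moment $O(r^{-2}\ln r)=o(X(r)^2)$, by (i). By Eq. (10) this remains true after conditioning. On the other hand, the conditioned mean of $\varepsilon_x$ is ${\rm Pf}\,\Delta^\xi(x,x)$, and the conditioned covariance of $\varepsilon_x$ and $\varepsilon_y$ is $-\det(K+\Delta^\xi)(x,y)$.

The mean forces $\alpha_2(x,x)=0$, and hence $\alpha_2\equiv0$ by analyticity. For test functions with disjoint supports $K=O(1/r)=o(X(r))$, so the covariance forces $|\alpha_1|=|\alpha_2|=0$. This contradicts the non-vanishing of the limit.

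For $\Delta^\eta$ the argument is the same, with $X(r)$ the maximum outside $B_r$ and a scale $8n\le r\le n^{1+\delta}$ at which $X(r/2)\le C_\delta X(r)$. The limit is again non-zero, because $\Delta^\eta$ decays at infinity and the maximum principle places its maximum near $\partial B_r$. This proves (A1). In particular $\|E_N\varepsilon\|\preceq1/N$.

*Property (S2).* Let $g$ be symmetric and supported in $B_n$, enlarging $n$ if necessary. Consider complex linear combinations $\Delta$ of antisymmetric s-holomorphic kernels in $B_{3m}$, where $m=n^{1+\delta}$, with the maximum norm. Define the polynomial

$$\Phi(\Delta)=\sum_\eta\pi(\eta)\,g(\eta)\,\frac{{\rm Pf}(M_\eta+\Delta_{AA})}{{\rm Pf}\,M_\eta}.$$

Then $\Phi(0)=\pi(g)$ and $\Phi(\Delta^\xi)=E_Ng(\xi)$.

Apply the Cauchy formula on $\partial B_{2m}$ to both arguments of $\Delta$. The square of each Pfaffian ratio becomes $\det(1+\mathcal C\Delta\mathcal C^T\Delta^\eta)$. The contour has $O(m)$ bonds, so by (A1) this determinant is at most $\exp(Cm^2n^{-1+\delta}\|\Delta\|)$ in modulus. Cauchy's inequalities then bound the homogeneous part of $\Phi$ of degree $k$:

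$$|\Phi_k(\Delta)|\le C\|g\|\,(n^{1+3\delta}\|\Delta\|)^k.\tag{A2}$$

Let $\Delta_0$ be the constant antisymmetric kernel with unit Pfaffian, and define $c(g)=\Phi_1(\Delta_0)$. Since $\delta$ is arbitrary, $|c(g)|\preceq n\|g\|$.

From now on we suppress factors $N^{O(\delta)}$. For $N\le n^{1+10\delta}$ the bound in (S2) is then immediate. For larger $N$, use (A1) and the derivative estimates for harmonic functions to expand $\Delta^\xi$, in each argument, in the affine s-holomorphic functions. In $B_{3m}$ this gives

$$\Delta^\xi=b_0\Delta_0+\Delta_1+\Delta_2,\qquad b_0=O(N^{-1}),\quad\Delta_1=O(nN^{-2}),\quad\Delta_2=O(n^2N^{-3}).$$

The kernel $\Delta_1$ pairs a constant function with a linear one, and $\Delta_2=O(N^{-3})$ next to the origin.

The kernel $\Delta_0$ has rank two, so a Pfaffian is affine along it and $\Phi_2(\Delta_0)=0$. By (A2) and polarization, all terms of degree two or more are $O((n/N)^3\|g\|)$.

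Since $g$ is symmetric, we may average the linear term over the four rotations of $\xi$. The rotation fixes $\Delta_0$. On kernels of the type $\Delta_1$ its eigenvalues are $e^{\pm i\pi/4\pm3i\pi/4}\in\{-1,\pm i\}$, so $\Delta_1$ averages to zero. Therefore

$$E_Ng=\pi(g)+c(g)\,b_0+O\big((n/N)^3\|g\|\big),\qquad E_N\varepsilon=b_0+O(N^{-3}).$$

Eliminating $b_0$ and letting $\delta\to0$ proves (S2).
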